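\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\mc}[1]{\mathcal{#1}}
\def\co{\colon\thinspace}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Residual finiteness, QCERF, and hyperbolic doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every quasi-convex subgroup $H$ of a hyperbolic group $G$ is the centralizer in $G$ of an involution in a hyperbolic group $\Gamma(G,H)$ which retracts onto $G$. The group $G$ is QCERF if and only if these groups are residually finite, and in that case they are QCERF too. This replaces the hypothesis of a theorem of Agol, Groves and Manning by a necessary and sufficient one.
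\end{abstract}

\maketitle

\tableofcontents

A subset of a group is \emph{separable} if it is closed in the profinite topology, and the group is \emph{residually finite} if $\{1\}$ is separable. A hyperbolic group is \emph{QCERF} if all of its quasi-convex subgroups are separable.

Agol, Groves and Manning \cite[Theorem 0.1]{agm} proved that residual finiteness of all hyperbolic groups would imply QCERF for all hyperbolic groups. Manning and Mart\'inez-Pedroza \cite{mmp} extended the conclusion, under the same hypothesis, to relatively quasi-convex subgroups of torsion-free relatively hyperbolic groups whose peripheral subgroups are slender and LERF. Recent preprints \cite{openai,st} construct hyperbolic groups which are not residually finite, so that these statements no longer say anything about any particular group.

Here we prove an unconditional theorem which contains the implication of \cite{agm}, applies to one group at a time, and has a converse.

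\begin{theorem}\label{t:main}
Let $G$ be a hyperbolic group. For each quasi-convex $H<G$, the group $\Gamma(G,H)$ of Definition \ref{d:double} is hyperbolic, contains $G$ as a retract, and contains an involution $t$ with $C_G(t)=H$. Moreover, the following are equivalent:
\begin{enumerate}
\item $G$ is QCERF;
\item $\Gamma(G,H)$ is residually finite for every quasi-convex $H<G$;
\item $\Gamma(G,H)$ is QCERF for every quasi-convex $H<G$.
\end{enumerate}
\end{theorem}

Thus ``all hyperbolic groups'' in \cite{agm} can be replaced by any class of hyperbolic groups closed under the operations $G\mapsto\Gamma(G,H)$. The QCERF groups form the largest such class whose members are all residually finite.

\begin{remark}
For almost malnormal $H$, the ordinary double $G*_HG$ is hyperbolic, and an argument of Long and Niblo \cite{ln} derives separability of $H$ from residual finiteness of $G*_HG$. This was observed by Wise and by Minasyan; see \cite[Remark 0.2]{agm}. In this case $G*_HG$ has index two in $\Gamma(G,H)$. Separability in ordinary doubles was studied by Gitik \cite{gitik}, and their virtual specialness by Li \cite{li}.
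\end{remark}

If $H$ is not almost malnormal, then $G*_HG$ contains $\Z^2$. The proof in \cite{agm} deals with intersections of conjugates of $H$ by repeatedly filling $G$, and needs residual finiteness at every step to find the filling kernels. We leave $G$ intact and instead add relations to a group
\[ G*_H(H\times\Z/2)=F(G/H)\rtimes G\]
which contains the double with index two. Here $F(V)$ denotes the free product of groups $\langle t_v\rangle$ of order two, for $v\in V$. If the stabilizers of some cosets have infinite intersection, then that intersection centralizes the corresponding involutions, so these must be made to generate a finite group. Making them commute can create new copies of $\Z^2$. We use larger finite groups, which go back to work of Otto \cite{otto} in finite model theory.

In Section \ref{s:finite} we construct a finite quotient $A(\alpha)$ of $F(\alpha)$ for each finite set $\alpha$, natural in $\alpha$. The construction involves an integer $N$, which is fixed once and for all in Proposition \ref{p:W} and does not depend on $G$ or $H$.

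\begin{definition}\label{d:double}
For a simplicial graph $\Delta$ with vertex set $V$, let $W(\Delta)$ be the quotient of $F(V)$ obtained by killing the kernel of $F(\alpha)\to A(\alpha)$ for each finite clique $\alpha$ of $\Delta$.

Given $H<G$, let $\Delta$ have vertex set $G/H$, with distinct vertices adjacent when their stabilizers have infinite intersection. Define
\[\Gamma(G,H)=W(\Delta)\rtimes G,\qquad gt_vg^{-1}=t_{gv}.\]
\end{definition}

The work lies in the next two theorems.

\begin{theorem}\label{t:hyp}
A subgroup $H$ of a hyperbolic group $G$ is quasi-convex if and only if $\Gamma(G,H)$ is hyperbolic.
\end{theorem}

\begin{theorem}\label{t:qcerf}
If $G$ is hyperbolic and QCERF, and $H<G$ is quasi-convex, then $\Gamma(G,H)$ is QCERF.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main} from Theorems \ref{t:hyp} and \ref{t:qcerf}]
The $t_v$ are distinct involutions in $W(\Delta)$ (see Section \ref{s:finite}). So $t=t_H$ satisfies $C_G(t)=H$. Centralizers in residually finite groups are separable, so (2) implies (1). Theorem \ref{t:qcerf} says that (1) implies (3), and clearly (3) implies (2).
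\end{proof}

The construction has a relative version, with no algebraic restriction on the peripheral subgroups. We use the definition of relative quasi-convexity in \cite[Section 3]{agm}. Relatively hyperbolic groups are finitely generated, and their peripheral subgroups are taken to be infinite.

\begin{theorem}\label{t:rel}
Let $G$ be hyperbolic relative to $\mc P$, and let $H<G$ be relatively quasi-convex. There is a $G$-invariant graph $\Delta$ on $G/H$ so that $W(\Delta)\rtimes G$ is hyperbolic relative to subgroups $\{W_P\rtimes P\mid P\in\mc P\}$, with each $W_P$ locally finite. If every infinite intersection $P\cap gHg^{-1}$ has finite index in $P$, then $W_P$ is finite.
\end{theorem}

Again $H=C_G(t_H)$, so $H$ is separable as soon as this one relatively hyperbolic group is residually finite. Proposition \ref{p:rf} says exactly when that happens.

\section{Finite groups generated by involutions}\label{s:finite}

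A partially defined map $f$ from $V$ to $V'$ induces a homomorphism $F(V)\to F(V')$, sending $t_v$ to $t_{f(v)}$ if $f(v)$ is defined, and to $1$ otherwise.

\begin{definition}
A \emph{system} $A$ assigns a quotient $A(V)$ of $F(V)$ to every set $V$, so that
\begin{enumerate}
\item the homomorphisms induced by partial maps descend to the quotients;
\item $A(V)$ is finite when $V$ is finite; and
\item the abelianization $F(V)\to\bigoplus_V\Z/2$ factors through $A(V)$.
\end{enumerate}
\end{definition}

For $\alpha\subseteq V$ the group $A(\alpha)$ is a retract of $A(V)$, and we regard it as a subgroup. The retractions show that $A(\alpha)\cap A(\beta)=A(\alpha\cap\beta)$.

\begin{proposition}\label{p:lift}
For each $N$ there is a system $A$ with the following property. Let $n\le N$, let $\alpha_1,\dots,\alpha_n\subseteq V$ be finite, and suppose that $a_i\in A(\alpha_i)$ satisfy $a_1\cdots a_n=1$. Then there are lifts $\tilde a_i\in F(\alpha_i)$ with $\tilde a_1\cdots\tilde a_n=1$.
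\end{proposition}

The proof is Otto's construction of groups without short coset cycles, by amalgamation chains (\cite{otto}, \cite[Section 5]{otto2}). We include it because we need naturality in $V$.

\begin{proof}
A \emph{chain} over $V$ for a system $A$ is a set $C=C_1\cup\dots\cup C_n$, where $n\le N$, together with finite sets $\alpha_i\subseteq V$ and a simply transitive right action of $A(\alpha_i)$ on each $C_i$. We require that $C_i\cap C_k=\emptyset$ for $|i-k|>1$, and that $C_i\cap C_{i+1}$ is a single $A(\alpha_i\cap\alpha_{i+1})$-orbit in both pieces, on which the two actions agree. The \emph{rank} of $C$ is $\max|\alpha_i|$. The group $F(V)$ acts on $C$: the generator $t_v$ acts as prescribed on those $C_i$ with $v\in\alpha_i$, and fixes all other points.

Let $A_0(V)=\bigoplus_V\Z/2$. Given $A_{j-1}$, declare an element of $F(V)$ trivial in $A_j(V)$ if it is trivial in $A_{j-1}(V)$ and, for every partial map from $V$ to $\N$, its image acts trivially on all $A_{j-1}$-chains over $\N$ of rank at most $j$. These chains have bounded cardinality, so $A_j$ is a system. We prove by induction that
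\begin{enumerate}
\item[(a$_j$)] $A_j(\beta)=A_{j-1}(\beta)$ if $|\beta|\le j$; and
\item[(b$_j$)] the action of $F(V)$ on any $A_j$-chain of rank at most $j$ factors through $A_j(V)$.
\end{enumerate}
Statement (b$_0$) is trivial. Since a chain involves finitely many letters, (b$_j$) follows from (a$_j$) and the definition.

For (a$_j$), it suffices to show that if $\beta\subset\N$ has $|\beta|\le j$, then $F(\beta)$ acts through $A_{j-1}(\beta)$ on each $A_{j-1}$-chain $C$ of rank at most $j$. An $A_{j-1}(\beta\cap\alpha_i)$-orbit in $C_i$ meets $C_{i\pm1}$ in at most one $A_{j-1}(\beta\cap\alpha_i\cap\alpha_{i\pm1})$-orbit. Hence every $F(\beta)$-orbit in $C$ is itself a chain, with sets $\beta\cap\alpha_i$ for $i$ in some interval. If one of these sets is $\beta$, the corresponding piece is the whole orbit, and is a regular $A_{j-1}(\beta)$-set. Otherwise the orbit has rank at most $j-1$, and (b$_{j-1}$) applies.

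Define $A(V)$ by intersecting the kernels of the maps $F(V)\to A_j(V)$. Then $A(\alpha)=A_j(\alpha)$ for $j\ge|\alpha|$. So $A$ is a system, and $A(V)$ acts on every $A$-chain over $V$.

We prove the lifting property by induction on $n$. The case $n=1$ is trivial, and if $n=2$ we can lift $a_1=a_2^{-1}$ to $F(\alpha_1\cap\alpha_2)$. Let $n\ge3$. We claim that for some $1<i<n$,
\[a_i=bb',\qquad b\in A(\alpha_{i-1}\cap\alpha_i),\quad b'\in A(\alpha_i\cap\alpha_{i+1}).\]
If not, take copies $C_i$ of $A(\alpha_i)$, and identify $a_ix\in C_i$ with $x\in C_{i+1}$ for all $x\in A(\alpha_i\cap\alpha_{i+1})$. The two gluing regions in each intermediate piece are disjoint, so the result is a chain. The product $a_1\cdots a_n=1$ moves $1\in C_1$ into $C_n$, which is disjoint from $C_1$. This proves the claim.

By induction, lift the shorter relation $a_1\cdots(a_{i-1}b)(b'a_{i+1})\cdots a_n=1$, and let $x,x'$ be the lifts of the bracketed terms. Choose lifts $\tilde b\in F(\alpha_{i-1}\cap\alpha_i)$ and $\tilde b'\in F(\alpha_i\cap\alpha_{i+1})$. Replacing $x,x'$ by $x\tilde b^{-1}$, $\tilde b\tilde b'$, $(\tilde b')^{-1}x'$ lifts the original relation.
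\end{proof}

Write $W=W(\Delta)$, and $W_\alpha=\langle t_v\mid v\in\alpha\rangle<W$. The map $F(V)\to A(V)$ factors through $W$. So the $t_v$ are distinct involutions, $t_v\in W_\alpha$ only if $v\in\alpha$, and $W_\alpha\cong A(\alpha)$ for each finite clique $\alpha$. A partial map of vertex sets which takes cliques to cliques induces a homomorphism $W(\Delta)\to W(\Delta')$. In particular, full subgraphs give retracts.

\section{Doubling hyperbolic and relatively hyperbolic groups}

We use the following standard facts about $\lambda$-quasi-convex sets of vertices $Y,Y'$ in a graph with $\delta$-slim triangles. We write $N_r(Y)$ for the closed $r$-neighborhood of $Y$.
\begin{enumerate}
\item[(Q1)] If $a,b\in N_r(Y)$, then each point of $[a,b]$ further than $r+2\delta$ from $a$ and $b$ lies in $N_{\lambda+2\delta}(Y)$. Hence if $N_r(Y)\cap N_r(Y')$ is unbounded for some $r$, then $d(Y,Y')\le2\lambda+4\delta$.
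\item[(Q2)] There is $c=c(\delta,\lambda)$ so that if $z,z'$ are nearest points of $Y$ to $y,y'$, and $d(z,z')>c$, then $[y,y']$ passes within $c$ of both $z$ and $z'$.
\item[(Q3)] If finitely many $\lambda$-quasi-convex sets are pairwise within distance $r$, then some vertex is within $r'=r'(\delta,\lambda,r)$ of all of them \cite{cdv}. (Take the set furthest from a basepoint, and its nearest point to that basepoint.)
\end{enumerate}
We also use a fact valid in any finitely generated group \cite[Proposition 9.4]{hruska}.
\begin{enumerate}
\item[(Q4)] For cosets $gJ$, $g'J'$ and any $r$, the set $N_r(gJ)\cap N_r(g'J')$ lies in a bounded neighborhood of $gJg^{-1}\cap g'J'g'^{-1}$.
\end{enumerate}

\subsection{The model space}\label{ss:model}
Let $X$ be a connected graph with $\delta$-slim triangles, let $\Delta$ be a graph with vertex set $V$, and let $Y_v$, for $v\in V$, be nonempty $\lambda$-quasi-convex sets of vertices of $X$. Fix $R\ge\lambda+4\delta$, and for each vertex $p$ of $X$ put
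\[\sigma(p)=\{v\in V\mid d(p,Y_v)\le R\}.\]
We assume that each $\sigma(p)$ is finite, and that for some $\ell$:
\begin{enumerate}
\item[(G1)] every finite clique of $\Delta$ lies in some $\sigma(p)$;
\item[(G2)] $\sigma(p)\cap\sigma(q)$ is a (possibly empty) clique whenever $d(p,q)\ge\ell$.
\end{enumerate}
Take all these constants to be positive integers, and let $\rho=\ell+R+4\delta$.

Write $F=F(V)$. The graph $X_F$ has vertex set $F\times X^{(0)}$ and two kinds of edges, all of length one:
\begin{itemize}
\item a \emph{step} joins $(w,p)$ to $(w,q)$ if $0<d(p,q)\le\rho$;
\item a \emph{jump} joins $(w,p)$ to $(wa,p)$ if $1\ne a\in F(\alpha)$ for a clique $\alpha\subseteq\sigma(p)$.
\end{itemize}
Define $X_W$ in the same way, using $W$ and $W_\alpha$. Both graphs are connected, and there is a $1$-lipschitz projection $X_F\to X_W$. Allowing steps of size $\rho$ is what will make the estimates below \emph{universal}, that is, independent of all the data.

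\subsection{The graph $X_F$ is hyperbolic}
Let $T$ be the tree with vertex set $F$ and an edge labelled $v$ between $w$ and $wt_v$. A path in $X_F$ is \emph{refined} if each of its jumps multiplies by a single generator.

\begin{lemma}\label{l:log}
Let $\gamma$ be a refined path from $(w,p)$ to $(w',q)$ with at most $2^k$ steps, and let $m$ be a vertex of a geodesic $[p,q]$ in $X$. There is a vertex $u$ of $[w,w']\subseteq T$ with $d((u,m),\gamma)\le2k+1$.
\end{lemma}

\begin{proof}
We induct on $k$. If $d(m,q)\le\rho$, take $u=w'$; this covers $k=0$. Otherwise let $m'\in[m,q]$ be at distance $\ell$ from $m$. By (G2), $\alpha=\sigma(m)\cap\sigma(m')$ is a clique. Let $T_0$ be the subtree with vertex set $\bigcup_{u\in[w,w']}uF(\alpha)$.

Cut $\gamma$ at a vertex into two halves with at most $2^{k-1}$ steps each. Among vertices whose first coordinate is in $T_0$, let $x$ be the last on the first half, and $y$ the first on the second half. Let $a$ and $b$ be their $X$-coordinates. We claim that
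\begin{equation}\label{e:near}
d(m,[p,a]\cup[b,q])\le\rho.
\end{equation}
If the cut vertex lies over $T_0$, then $a=b$, and \eqref{e:near} follows from slimness. Otherwise $\gamma$ leaves $T_0$ at $x$ and first returns at $y$. It does so through the same edge of $T$, whose label $v$ therefore lies in $\sigma(a)\cap\sigma(b)$. Since this edge leaves $T_0$, we have $v\notin\alpha$.

Suppose \eqref{e:near} fails. Then $m$ and $m'$ are both further than $R+4\delta$ from $[p,a]\cup[b,q]$. So each is within $2\delta$ of a point of $[a,b]$ further than $R+2\delta$ from $a$ and $b$. By (Q1), both are within $\lambda+4\delta\le R$ of $Y_v$. Thus $v\in\alpha$, a contradiction.

Choose a vertex $m_1\in[p,a]\cup[b,q]$ within $\rho$ of $m$. Apply the inductive hypothesis to the part of $\gamma$ before $x$ or the part after $y$. This gives $u_1\in T_0$ with $d((u_1,m_1),\gamma)\le2k-1$. Now $u_1\in uF(\alpha)$ for some $u\in[w,w']$, and $(u,m)$ is joined to $(u_1,m_1)$ by at most one jump and one step.
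\end{proof}

\begin{lemma}\label{l:cut}
There is a universal $n_0$ so that every closed edge path $\gamma$ in $X_F$ of length $n>n_0$ can be divided, by a path joining two of its vertices, into closed paths of lengths $n_1,n_2$ with $n_1^{3/2}+n_2^{3/2}<n^{3/2}$.
\end{lemma}

\begin{proof}
Refine $\gamma$ by spelling out each jump as a reduced word. Each new vertex is adjacent to the initial vertex of its jump, and has the same $X$-coordinate.

Divide $\gamma$ into three arcs of length at least $\lfloor n/3\rfloor$. Their refinements project to pairwise intersecting subtrees of $T$, which have a common vertex $w$. If a point is chosen on each arc, then for large $n$ two of the three points are at least $n/7$ apart in both directions along $\gamma$. So there are vertices $x,y$ of $\gamma$, with $X$-coordinates $p,q$, which cut $\gamma$ into two arcs of length at least $n/7$, and which correspond to vertices $(w,p)$ and $(w,q)$ of the refinement.

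If $d(p,q)\le\rho n/50$, join $x$ to $y$ by a path of length at most $n/50+3$. For large $n$ this suffices, by convexity and the inequality
\[(1/7+1/50)^{3/2}+(6/7+1/50)^{3/2}<0.9.\]

Otherwise let $m$ be a vertex of $[p,q]$ nearest its midpoint. Apply Lemma \ref{l:log} to the two refined arcs from $(w,p)$ to $(w,q)$. We obtain vertices $z,z'$ of $\gamma$, one on each arc between $x$ and $y$, within $2\lceil\log_2n\rceil+2$ of $(w,m)$. Each arc of $\gamma$ from $z$ to $z'$ passes through $x$ or $y$. An edge moves the $X$-coordinate by at most $\rho$, so both arcs have length at least $n/50-O(\log n)\ge n/60$. Join $z$ to $z'$ by a path of length $O(\log n)$. This suffices for large $n$, since $(1/60)^{3/2}+(59/60)^{3/2}<1$. All the implied constants are universal.
\end{proof}

\begin{corollary}\label{c:F}
Attaching disks along all closed edge paths of length at most $n_0$ makes $X_F$ simply connected. Triangles in $X_F$ are $\delta_0$-slim for a universal $\delta_0$.
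\end{corollary}

\begin{proof}
By Lemma \ref{l:cut} and induction, a closed path of length $n$ can be filled with at most $n^{3/2}$ such disks. A geodesic space with a subquadratic isoperimetric inequality is hyperbolic (\cite{bowditch}, \cite[III.H.2]{bh}). The constant is universal, because the wedge of any sequence of these graphs satisfies the same inequality, and so is hyperbolic as well.
\end{proof}

\subsection{The graph $X_W$ is hyperbolic}
We use Gromov's Cartan--Hadamard theorem, in the form of \cite[Theorem A.1]{coulon}. It says that a length space is hyperbolic if, for some $\delta_1$ and $s>10^7\delta_1$, any four points in a ball of radius $s$ satisfy the $\delta_1$-hyperbolic four point inequality, and the fundamental group is normally generated by loops of diameter at most $10^{-5}s$.

\begin{proposition}\label{p:W}
There is a universal $N\ge3$ so that, with $A$ as in Proposition \ref{p:lift}, the graph $X_W$ is hyperbolic for all data as in Subsection \ref{ss:model}.
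\end{proposition}

\begin{proof}
We first show that $\pi_1X_W$ is normally generated by loops of length at most $n_0$. A loop at $(1,o)$ lifts to a path in $X_F$ from $(1,o)$ to $(k,o)$, with $k\in K=\ker(F\to W)$. The group $K$ is generated by elements $waw^{-1}$, where $1\neq a\in F(\alpha)$ is trivial in $A(\alpha)$ and $\alpha$ is a finite clique. For such an element choose $p$ with $\alpha\subseteq\sigma(p)$, and a path $\eta$ from $(1,o)$ to $(w,p)$. Follow $\eta$, jump to $(wa,p)$, and follow $waw^{-1}\eta$ backwards. This path ends at $(waw^{-1},o)$, and its projection to $X_W$ is null-homotopic. Concatenating translates of such paths closes up our lift without changing the homotopy class of its projection. So $\pi_1X_F\to\pi_1X_W$ is onto, and Corollary \ref{c:F} gives the assertion.

By Proposition \ref{p:lift}, applied to the jumps, every closed edge path of length at most $N$ in $X_W$ lifts to a closed edge path in $X_F$. Lifts of geodesics are geodesics. Hence every geodesic triangle in $X_W$ with corners at vertices and perimeter at most $N$ is $\delta_0$-slim. The usual proof of the four point inequality from slimness uses only triangles spanned by the four points. It therefore gives a universal $\delta_1$ for which that inequality holds in all balls of radius $s$, provided $N\ge6s+6$. Choose $s>\max\{10^7\delta_1,10^5n_0\}$, and then choose such an $N$.
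\end{proof}

From now on $N$ and $A$ are fixed.

\subsection{Proofs of Theorems \ref{t:hyp} and \ref{t:rel}}
We set up both theorems together. In the hyperbolic case, with $H$ quasi-convex, let $X$ be a Cayley graph of $G$ and let $Y=H$; all vertices have depth zero. In the relative case let $X$ be the $1$-skeleton of the cusped space of $(G,\mc P)$, and let $Y$ be the image of the vertices of the cusped space of $H$ \cite[Sections 1 and 3]{agm}. Thus $Y$ is the union of $H$ and finitely many $H$-orbits of vertical rays starting at depth one. Each such ray lies in a horoball whose stabilizer in $H$ is infinite. In either case $Y$ is $\lambda$-quasi-convex for some $\lambda$, by definition.

For $v=gH\in V=G/H$ put $Y_v=gY$. Join distinct $u,v$ in $\Delta$ if $N_r(Y_u)\cap N_r(Y_v)$ is unbounded for some $r$. In the hyperbolic case this is the graph of Definition \ref{d:double}, by (Q4). By (Q1) and (Q3), we may choose $R\ge\lambda+4\delta$ so that (G1) holds. The sets $\sigma(p)$ are finite, since $X$ is locally finite, $G$ acts freely on its vertices, and $Y$ has finitely many $H$-orbits at each depth.

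For a horoball $B$ of $X$, let $V_B$ be the set of $v$ for which $Y_v$ contains a vertical ray in $B$. Any two vertical rays in $B$ are eventually within distance one, so $V_B$ is a clique. If $p\in B$ has depth greater than $R$, then $\sigma(p)\subseteq V_B$.

It follows that distinct non-adjacent $u,v$ can both lie in $\sigma(p)$ only if $p$ has depth at most $R$. So there are finitely many $G$-orbits of non-adjacent pairs for which $N_R(Y_u)\cap N_R(Y_v)$ contains a vertex. Each of these intersections is bounded, and (G2) holds for any $\ell$ exceeding all their diameters.

By Proposition \ref{p:W}, $X_W$ is hyperbolic. It is locally finite, and $\Gamma=W\rtimes G$ acts on it, freely on vertices, by
\[(w_0g)(w,p)=(w_0gwg^{-1},gp).\]

\begin{proof}[Proof of Theorem \ref{t:hyp}]
If $H$ is quasi-convex, this action is transitive on vertices, so $\Gamma$ is hyperbolic. Conversely, suppose that $\Gamma$ is hyperbolic. The retract $G$ and the centralizer $C_\Gamma(t_H)$ are quasi-convex in $\Gamma$, and so is their intersection $H$ \cite[III.$\Gamma$.3--4]{bh}. Hence $H$ is quasi-convex in $G$.
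\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rel}]
We verify Gromov's definition \cite[Section 3]{hruska}: $\Gamma$ must act properly on a proper hyperbolic space, and cocompactly on the complement of an invariant family of disjoint horoballs centered at the parabolic points.

Delete from $X_W$ the steps with $d(p,q)>1$. This does not change the quasi-isometry type, and the depth of the $X$-coordinate becomes a $\Gamma$-invariant $1$-lipschitz function $D$. The action on $\{D\le R+1\}$ is cocompact. The components of the subgraph spanned by vertices with $D>R$ are the $W$-translates of the sets
\[\tilde B=W_{V_B}\times\{p\in B\mid p\text{ has depth}>R\}.\]
The stabilizer of $\tilde B$ is $W_{V_B}\rtimes\mathrm{Stab}_G(B)$.

Let $(x_n)$ be a vertical ray in $\tilde B$, with $D(x_n)=n$. Far enough along a vertical ray of $B$, the set $\sigma(p)$ contains any given finite subset of $V_B$. So a vertex $x\in\tilde B$ can be joined to $x_n$, for large $n$, by a vertical path, at most one further step, and at most one jump. On the other hand, a path to $x_n$ from a vertex outside $\tilde B$ passes through depth $R$. The Busemann function $h(x)=\lim(n-d(x,x_n))$ therefore satisfies $D-2\le h\le D$ on $\tilde B$, and $h\le R$ on all other vertices. Thus $\tilde B$ is a horoball.

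Horoballs with the same center intersect, so $\tilde B$ and its center have the same stabilizer. This group is infinite and preserves $D$, so it is parabolic. A geodesic ray which does not end at the center of one of our horoballs returns infinitely often to $\{D\le R\}$. Its endpoint is then conical, and so is not parabolic. This verifies the definition.

For $P=\mathrm{Stab}_G(B)\in\mc P$, put $W_P=W_{V_B}$. This group is locally finite because $V_B$ is a clique. The set $V_B$ consists of finitely many $P$-orbits, whose point stabilizers are infinite groups of the form $P\cap gHg^{-1}$. If these have finite index in $P$, then $V_B$ and $W_P$ are finite.
\end{proof}

\section{Enlarging quasi-convex subgroups}

In this section $\Gamma$ is any hyperbolic group, with a fixed word metric, and $Q<\Gamma$ is quasi-convex. We use that QCERF passes to quasi-convex subgroups and to finite index overgroups.

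Let $\mc S$ be a $\Gamma$-set with finitely many orbits and quasi-convex stabilizers $\Gamma_s$. Fix orbit representatives, and associate to $s\in\Gamma s_0$ the coset $|s|=\{x\in\Gamma\mid xs_0=s\}$. These cosets are uniformly quasi-convex, and a ball meets $|s|$ for only finitely many $s$. An \emph{$r$-cluster} is a finite nonempty subset of $\mc S$ whose cosets are pairwise within distance $r$. A subset of $\mc S$ is \emph{$Q$-finite} if it is a finite union of $Q$-orbits.

\begin{lemma}\label{l:clusters}
A $Q$-finite set contains only finitely many $Q$-orbits of $r$-clusters.
\end{lemma}

\begin{proof}
The cosets involved are uniformly close to $Q$. By (Q3), those of any one cluster all meet a ball of uniform radius centered on $Q$.
\end{proof}

The next result is a combination theorem of the kind proved in \cite{gitik2,mp}. Enlarging a subgroup in order to separate it is also the strategy of \cite{mmp}. Here the stabilizers may have infinite intersections, and we need to keep control of clusters.

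\begin{proposition}\label{p:enlarge}
Suppose that every $\Gamma_s$ is QCERF. Let $\mc C\subseteq\mc S$ be $Q$-finite, and let $r\ge0$. There is a quasi-convex subgroup $Q'\supseteq Q$ so that
\begin{enumerate}
\item every $r$-cluster in $Q'\mc C$ lies in $q\mc C$ for some $q\in Q'$; and
\item $Q'\cap\Gamma_s$ has finite index in $\Gamma_s$ for every $s\in Q'\mc C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a finite nonempty set $D\subseteq\mc C$ \emph{deficient} if $Q$ meets the pointwise stabilizer of $D$ in a subgroup of infinite index. That stabilizer is then infinite. By (Q1) we may increase $r$ so that every finite nonempty subset of $\mc S$ with infinite pointwise stabilizer is an $r$-cluster. In particular, there are finitely many $Q$-orbits of deficient sets. If there are none, we are done.

Let $D$ be a maximal deficient set. We will find a quasi-convex $Q'\supseteq Q$ satisfying (1), for which $D$ is not deficient. By (1), each deficient set for $(Q',Q'\mc C)$ is a $Q'$-translate of one for $(Q,\mc C)$. So the number of orbits of deficient sets decreases. Since (1) is preserved under iteration, this will prove the proposition.

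Let $J$ be the setwise stabilizer of $D$ in $\Gamma$, and let $P=Q\cap J$. The group $J$ is quasi-convex and QCERF. Let $c$ be the constant in (Q2) for $J$, and choose $b$ so that $J\subseteq N_b(|s|)$ for all $s\in D$. Put
\[Z=N_{b+c}\Big(Q\cup\bigcup_{s\in\mc C\sm D}|s|\Big).\]
This set is $P$-invariant. If $q\in Q\sm P$, then $qD\not\subseteq D$, so $N_c(qJ)\subseteq Z$.

\begin{claim}\label{c:proj}
There is $\kappa$ so that every nearest point $z$ of $J$ to a point $y\in Z$ lies within $\kappa$ of $P$.
\end{claim}

\begin{proof}
All bounds here are independent of $y$ and $s$. By (Q2), $z$ is close to $[1,y]$. The sets $Q\cup|s|$, for $s\in\mc C$, are uniformly quasi-convex. So $z$ is close to $Q$, or to some $|s|$ with $s\in\mc C\sm D$. In the first case (Q4) finishes the proof.

In the second case $|s|$, $Q$ and $J$ are pairwise close. By (Q3) and (Q4), $|s|$ is close to $P$. After translating by $P$, we may assume that $s$ belongs to a fixed finite set. By (Q4), $z$ is close to $J\cap\Gamma_s$. Since $D\cup\{s\}$ is not deficient, a finite index subgroup of $J\cap\Gamma_s$ lies in $P$.
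\end{proof}

Let $M=r+2\kappa+2c+1$. As $P$ is separable in $J$, there is a finite index subgroup $J'<J$ containing $P$ so that all elements of $J'\sm P$ have length at least $M$. Let $Q'=\langle Q,J'\rangle$. Then $D$ is not deficient for $Q'$.

Let $\mc T$ be the Bass--Serre tree of $Q*_PJ'$. This amalgam acts on $\Gamma$ and $\mc S$ through its quotient $Q'$. We associate to vertices $xQ$ and $xJ'$ of $\mc T$ the subsets $xQ$ and $xJ$ of $\Gamma$, and to an edge $xP$ the pair of subsets $(xP,xZ)$. Consider a geodesic
\[Q_0,J_1,Q_1,\dots,J_n,Q_n,\qquad n\ge1,\]
in $\mc T$, with the same names used for the associated subsets. Let $(P_i^-,Z_i^-)$ and $(P_i^+,Z_i^+)$ belong to the edges entering and leaving $J_i$. Then $d(P_i^-,P_i^+)\ge M$, and $N_c(J_{i\pm1})\subseteq Z_i^\pm$ whenever the indices make sense.

\begin{claim}\label{c:pingpong}
If $y\in Z_1^-$ and $y'\in Z_n^+$, then $[y,y']$ passes within $c+\kappa$ of every $P_i^\pm$. In particular $d(y,y')>r$.
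\end{claim}

\begin{proof}
We show by induction that every nearest point $z$ of $J_i$ to $y$ is within $\kappa$ of $P_i^-$. For $i=1$ this is Claim \ref{c:proj}. For $i>1$ we have $z\in Z_{i-1}^+$, so nearest points of $J_{i-1}$ to $y$ and to $z$ are at least $M-2\kappa>c$ apart. By (Q2), $[y,z]$ contains a point $y_1\in N_c(J_{i-1})\subseteq Z_i^-$. Since $z$ is also a nearest point of $J_i$ to $y_1$, Claim \ref{c:proj} completes the induction.

Symmetrically, nearest points of $J_i$ to $y'$ are within $\kappa$ of $P_i^+$. Now apply (Q2) to each $J_i$.
\end{proof}

By Claim \ref{c:pingpong}, a geodesic between elements of $Q'$ is covered by subsegments, each with both endpoints within $c+\kappa$ of a single $Q'$-translate of $Q$ or $J$. These translates are uniformly quasi-convex and lie in a uniform neighborhood of $Q'$. So $Q'$ is quasi-convex.

It remains to prove (1). For $s\in Q'\mc C$, let $\mc T_s$ be the subgraph of $\mc T$ spanned by the vertices $xQ$ with $s\in x\mc C$ and the vertices $xJ'$ with $s\in xD$. If it contains a vertex of the second kind, it contains all neighbors of that vertex.

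Suppose that $d(|s|,|s'|)\le r$, and that in the geodesic above $Q_0\in\mc T_s$ and $Q_n\in\mc T_{s'}$. If $J_1\notin\mc T_s$ and $J_n\notin\mc T_{s'}$, then $|s|\subseteq Z_1^-$ and $|s'|\subseteq Z_n^+$, contradicting Claim \ref{c:pingpong}. By induction on $n$, the geodesic is therefore the union of an initial segment in $\mc T_s$ and a terminal segment in $\mc T_{s'}$ which share a vertex. Taking $s=s'$ shows that $\mc T_s$ is a subtree. For $s$ ranging over an $r$-cluster these subtrees intersect pairwise. So they have a common vertex, and hence a common vertex of the form $xQ$. The cluster lies in $x\mc C$.
\end{proof}

\section{Proof of Theorem \ref{t:qcerf}}

Let $G$ be hyperbolic, let $H<G$ be quasi-convex, and let $\Gamma=\Gamma(G,H)=W\rtimes G$. We will separate a quasi-convex subgroup of $\Gamma$ by building an action on a finite set in which the involutions fix any point they would move out of a core. This follows Scott's argument for right-angled reflection groups \cite{scott} and the canonical completion of Haglund and Wise \cite{hw}.

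\subsection{A cube complex}
A \emph{cell} is a coset $wW_\alpha\subseteq W$, where $\alpha$ is a finite, possibly empty, clique. We write $W_v$ for $W_{\{v\}}$. The group $\Gamma$ acts on cells by
\[(w_0g)\cdot wW_\alpha=w_0gwg^{-1}W_{g\alpha}.\]
By (G1) there are finitely many $G$-orbits of cliques, and so finitely many $\Gamma$-orbits of cells. The stabilizer $W_\alpha\rtimes\mathrm{Stab}_G(\alpha)$ of $W_\alpha$ contains the pointwise stabilizer of $\alpha$ in $G$ with finite index. So cell stabilizers are quasi-convex in $\Gamma$, and they are QCERF if $G$ is.

Order the cells by inclusion. Each interval $[wW_\alpha,wW_\beta]$ is a Boolean lattice. These intervals are the cubes of a $\Gamma$-cocompact cube complex $\Sigma$ whose vertices are the cells. (Compare the complex of Charney and Davis \cite{cd}.)

\begin{lemma}\label{l:cat0}
The complex $\Sigma$ is $\mathrm{CAT}(0)$.
\end{lemma}

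\begin{proof}
It is the development of a simple complex of groups with direct limit $W$, over the poset of cliques. That poset is a cone, so $\Sigma$ is simply connected \cite[II.12]{bh}. By Gromov's criterion it remains to show that links are flag.

The link of $W_\alpha$ is a join. One factor is the flag complex spanned by the common neighbors of $\alpha$ in $\Delta$. The other is the nerve of the cosets $aW_{\alpha\sm\{v\}}$ in $W_\alpha$, for $v\in\alpha$. So it suffices to show that pairwise intersecting cells have a common element. Given three such cells, choose a point in each pairwise intersection. These points give a relation of length three, which lifts by Proposition \ref{p:lift}. The cells thus lift to pairwise intersecting subtrees of $T$, which have a common vertex. The general case follows by induction, since a nonempty intersection of two cells is a cell.
\end{proof}

\subsection{Cores}
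A set $\mc C$ of cells is a \emph{core} if
\begin{enumerate}
\item[(C1)] every cell contained in a member of $\mc C$ belongs to $\mc C$; and
\item[(C2)] if $\alpha$ is a nonempty clique and $wW_v\in\mc C$ for all $v\in\alpha$, then $wW_\alpha\in\mc C$.
\end{enumerate}

\begin{lemma}\label{l:core}
If $Q<\Gamma$ is quasi-convex, every finite set of cells lies in a $Q$-finite core.
\end{lemma}

\begin{proof}
When a hyperbolic group acts cocompactly on a $\mathrm{CAT}(0)$ cube complex with quasi-convex vertex stabilizers, the hyperplane stabilizers are quasi-convex \cite[Theorem A]{gm}. So Lemma \ref{l:clusters} applies to the set of hyperplanes of $\Sigma$. By cocompactness, nonempty pairwise crossing families are $r$-clusters for some fixed $r$.

As $Q$ is finitely generated, the given cells lie in a connected, $Q$-invariant, $Q$-cocompact subgraph of $\Sigma$. Let $C$ be its cubical convex hull. The hyperplanes crossing $C$ are those crossing the subgraph, so they form a $Q$-finite set. A maximal cube of $C$ is determined by its hyperplanes. By Lemma \ref{l:clusters}, $C$ is $Q$-cocompact.

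Let $\mc C$ consist of the cells contained in vertices of $C$. Cells are finite sets, so $\mc C$ is $Q$-finite, and it satisfies (C1).

Let $w$ and $\alpha$ be as in (C2). The union $K$ of the cubes containing the vertex $\{w\}$ is convex, and its vertices are the cells $wW_\beta$. For $v\in\alpha$, let $K_v$ be the intersection of $K$ with the half-space which contains $wW_v$ but not $\{w\}$. Its vertices are the $wW_\beta$ with $v\in\beta$. The $K_v$ all contain $wW_\alpha$, and by hypothesis each meets $C$. By the Helly property for convex subcomplexes, $C$ contains a vertex $wW_\beta$ with $\beta\supseteq\alpha$.
\end{proof}

\subsection{Acting on a core}

\begin{lemma}\label{l:action}
Let $\mc C$ be a core, and let $\Omega=\{x\in\Gamma\mid x\cdot\{1\}\in\mc C\}$. There is a right action $*$ of $\Gamma$ on $\Omega$ with
\[x*g=xg\quad(g\in G),\qquad
x*t_v=\begin{cases}xt_v&\text{if }x\cdot W_v\in\mc C,\\ x&\text{otherwise.}\end{cases}\]
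It commutes with left multiplication by any subgroup preserving $\mc C$.
\end{lemma}

\begin{proof}
The formulas preserve $\Omega$ by (C1). They respect the relations $gt_vg^{-1}=t_{gv}$, since $xg\cdot W_v=x\cdot W_{gv}$.

Fix a clique $\alpha$, and for $x\in\Omega$ let $\alpha_x=\{v\in\alpha\mid x\cdot W_v\in\mc C\}$. By (C2), $x\cdot W_{\alpha_x}\in\mc C$. If $y$ lies in the coset $xW_{\alpha_x}\subseteq\Gamma$, then (C1) gives $\alpha_y\supseteq\alpha_x$. But then $x\in yW_{\alpha_y}$, so $\alpha_y=\alpha_x$ by symmetry. On this coset the $t_v$ with $v\in\alpha$ therefore act through the retraction $A(\alpha)\to A(\alpha_x)$. So all the defining relations of $\Gamma$ hold. The last assertion is clear.
\end{proof}

\subsection{The proof of Theorem \ref{t:qcerf}}
Suppose that $G$ is QCERF. Let $Q<\Gamma$ be quasi-convex, and let $\gamma\in\Gamma\sm Q$. Write $\gamma$, and each element of a finite generating set of $Q$, as a word in elements of $G$ and the $t_v$. By Lemma \ref{l:core} there is a $Q$-finite core $\mc C$ which contains $\{1\}$, and contains $x\cdot W_v$ for each prefix $xt_v$ of these words.

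Let $\mc S$ be the disjoint union of the set of cells and $\Gamma$, with $1$ as the representative of the latter orbit. Choose $r\ge d(1,\gamma)$ so that $\{wW_v\mid v\in\alpha\}$ is an $r$-cluster for every $w$ and every nonempty clique $\alpha$. This is possible because these sets form finitely many $\Gamma$-orbits. Apply Proposition \ref{p:enlarge} to $\mc C\sqcup Q\subseteq\mc S$, obtaining $Q'$.

If $\gamma$ were in $Q'$, the cluster $\{1,\gamma\}$ would lie in a single left coset of $Q$. So $\gamma\notin Q'$. Next, $\mc C'=Q'\mc C$ is a core. Indeed (C1) is clear, and the cells in the hypothesis of (C2) form a cluster, so they lie in a single translate of $\mc C$.

Let $\Omega$ be associated to $\mc C'$ as in Lemma \ref{l:action}. The fibers of the map $x\mapsto x\cdot\{1\}$ are orbits of cell stabilizers. By Proposition \ref{p:enlarge}(2), the set $Q'\backslash\Omega$ is finite, and $\Gamma$ acts on it by $*$. Our choice of $\mc C$ gives $1*\gamma=\gamma$, and $1*q=q$ for each of the chosen generators $q$ of $Q$. The stabilizer of the point $Q'1$ is therefore a finite index subgroup of $\Gamma$ which contains $Q$ but not $\gamma$. \qed

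\section{Conclusion}

Theorem \ref{t:main} concerns all the quasi-convex subgroups of $G$ at once. For a single subgroup there is the following exact criterion, which also applies to the groups of Theorem \ref{t:rel}. It parallels the criterion for graph wreath products in \cite{needham}.

\begin{proposition}\label{p:rf}
Let $H<G$ be any groups, let $\Delta$ be a $G$-invariant graph on $G/H$, and let $E$ be the set of $g\in G$ for which $gH$ is equal or adjacent to $H$. Then $W(\Delta)\rtimes G$ is residually finite if and only if $\{1\}$, $H$ and $E$ are separable in $G$.
\end{proposition}

\begin{proof}
Let $t=t_H$ and $e=|A(\{1,2\})|$. Involutions at distinct non-adjacent vertices generate an infinite dihedral retract of $W(\Delta)$. So $H$ and $E$ are the solution sets in $G$ of $[g,t]=1$ and $(tgtg^{-1})^e=1$. This proves necessity.

For sufficiency, we first note that $W(\Delta')$ is residually finite for every finite graph $\Delta'$. If $\Delta'$ is complete, the group is finite. Otherwise choose distinct non-adjacent $u,v$. Then $W(\Delta')$ is the amalgam of $W(\Delta'\sm\{u\})$ and $W(\Delta'\sm\{v\})$ over their common retract $W(\Delta'\sm\{u,v\})$. An amalgam of residually finite groups over a common retract is residually finite \cite{be}, so induction applies.

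Elements outside $W(\Delta)$ survive in $G$. Let $1\ne w\in W_U$, with $U\subseteq G/H$ finite. Since $H$ and $E$ are separable, there is a finite index normal subgroup $G_0\lhd G$ so that the subgraph spanned by $U$ embeds as a full subgraph of the simplicial graph $\Delta'$ underlying $G_0\backslash\Delta$. Then $w$ survives in the residually finite group $W(\Delta')\rtimes G/G_0$.
\end{proof}

We record three further consequences.

\begin{corollary}
If $G$ is hyperbolic and virtually special, and $H<G$ is quasi-convex, then $\Gamma(G,H)$ is virtually special.
\end{corollary}

\begin{proof}
By \cite[Theorem D]{gm}, a hyperbolic group is virtually special if it acts cocompactly on a $\mathrm{CAT}(0)$ cube complex with quasi-convex, virtually special cube stabilizers. The cube stabilizers of $\Sigma$ are, up to conjugacy, commensurable with quasi-convex subgroups of $G$.
\end{proof}

The Weak Separation Theorem of Agol, Groves and Manning \cite[Theorem A.1]{agol} shows that virtually special hyperbolic groups satisfy the hypothesis of the next corollary. The corollary says that their theorem cannot be extended beyond QCERF groups.

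\begin{corollary}
Let $G$ be hyperbolic. Suppose that whenever $G$ is quasi-convex in a hyperbolic group $\Gamma$, and $\gamma\in\Gamma\sm G$, there is a quotient map $\phi$ of $\Gamma$ with $\phi(G)$ finite and $\phi(\gamma)\notin\phi(G)$. Then $G$ is QCERF.
\end{corollary}

\begin{proof}
For $H$ quasi-convex and $g\in G\sm H$, take $\Gamma=\Gamma(G,H)$ and $\gamma=[g,t]\in W\sm\{1\}$. Then $\phi(t)$ commutes with $\phi(H)$ but not with $\phi(g)$. So the finite quotient $\phi(G)$ separates $g$ from $H$.
\end{proof}

Theorem \ref{t:hyp} also transfers properties which do hold for all hyperbolic groups. For instance, quasi-convex subgroups are quasi-algebraic in the sense of Valiunas \cite{valiunas}:

\begin{corollary}
Let $H$ be a quasi-convex subgroup of a hyperbolic group $G$. Any system of conditions $w_i(x_1,\dots,x_n)\in H$, where the $w_i$ are words with coefficients in $G$, has the same solutions in $G^n$ as some finite subsystem.
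\end{corollary}

\begin{proof}
The conditions are the equations $[w_i,t]=1$ over $\Gamma(G,H)$, and hyperbolic groups are equationally Noetherian \cite{rw}.
\end{proof}

We have proved Theorem \ref{t:qcerf} only for hyperbolic groups, which leaves the following question.

\begin{question}
In Theorem \ref{t:rel}, suppose that the peripheral subgroups of $G$ are virtually abelian, that each $W_P$ is finite, and that all relatively quasi-convex subgroups of $G$ are separable. Are all relatively quasi-convex subgroups of $W(\Delta)\rtimes G$ separable?
\end{question}

\end{document}
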